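# Quantum Optics in a Bose-Hubbard Waveguide beyond the Quasiparticle Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A waveguide filled with repulsively interacting photons is a many-body environment for quantum emitters. Bogoliubov theory has predicted that it supports interaction-controlled superradiance and a lossless exchange that persists at any distance. We treat the Bose-Hubbard waveguide at arbitrary interaction strength. We show that the persistent exchange cancels. We then prove that at long distance the coherent and dissipative parts of the coupling have equal mean square, in every phase. The superfluid does mediate a lossless, distance-independent interaction, but it is of Ising type. For hard-core photons we prove that such an interaction entangles emitters in a time linear in the waveguide length, the best scaling allowed by causality. Finally, Luttinger-liquid theory shows that the repulsion tunes the exponent of superradiance continuously from 2 to 7/4.

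## I. Introduction

Emitters coupled to a one-dimensional (1D) photonic channel decay collectively and exchange excitations [1]. In linear waveguides with finite-range hopping, the exchange is either long-ranged and lossy, or lossless and a finite sum of decaying exponentials [2]. Photon-photon interactions open new decay channels [3], so they might also lift this restriction.

Roccati [4] addressed this question for a Bose-Hubbard (BH) waveguide at finite photon density, using quadratic quasiparticle models at weak and strong repulsion. That work found that the repulsion can trigger a superradiant burst by shifting the resonant momentum. It also reported a coherent, distance-independent exchange in the superfluid and proposed it for long-range gates. Its superfluid model, however, replaces the condensate by a classical field, and intermediate repulsion is not covered.

We obtain three results.

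1. The repulsion changes the scaling of superradiance. The maximal emission rate of $N_e$ emitters grows as $N_e^{2-1/(4K)}$, where $K$ is the Luttinger parameter.
2. The persistent exchange of Ref. [4] cancels. The tradeoff between range and loss holds at every repulsion strength, with an exact constant.
3. Lossless distance-independent coupling survives in the Ising channel. It gives a gate with a proven error bound and optimal scaling in time.

Result 2 and the gate bounds are rigorous. Result 1 uses the standard low-energy description of 1D superfluids. Proofs are in the Supplemental Material (SM).

## II. Bose-Hubbard waveguide

The waveguide is a ring of $L$ resonators,

$$
H_{\rm BH}=\sum_x\Big[\omega_c n_x-J(a_x^\dagger a_{x+1}+{\rm H.c.})+\frac U2n_x(n_x-1)\Big],\tag{1}
$$

with $J,U>0$. It is prepared in a ground state $\Psi$ of $H_\mu=H_{\rm BH}-\mu\sum_xn_x$ with $N=nL$ photons. The chemical potential $\mu$ is arbitrary, so both the superfluid and the Mott insulator are included. By the Perron-Frobenius theorem, $\Psi$ is real and translation invariant. Distances $r$ are measured along the shorter arc.

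In place of quasiparticles we use the exact spectral measures for adding and removing a photon,

$$
\langle a_r(t)a_0^\dagger\rangle=\int e^{-i\omega t}dS_r^+(\omega),\qquad
\langle a_0^\dagger a_r(t)\rangle=\int e^{-i\omega t}dS_r^-(\omega).\tag{2}
$$

They are real, and $|S_r^\pm|\le S_0^\pm$ by the Cauchy-Schwarz inequality. The total weights of $S_0^+$ and $S_0^-$ are $n+1$ and $n$. Since $\Psi$ minimizes $H_\mu$, $S^+_r$ is supported on $\omega\ge\mu$ and $S^-_r$ on $\omega\le\mu$.

Our first tool is a light cone. Attach at most one two-level emitter, with lowering operator $\sigma_x$, to each site. Allow time-dependent on-site couplings, polynomial in the photon operators, that conserve $n_x+\sigma_x^\dagger\sigma_x$. Allow also hopping phases $e^{i\phi_x(t)\sigma_x^z}$. Let $A$ and $B$ be photon ladder operators or unit-norm emitter operators at distance $r$. In $\Psi\otimes\xi$, for any emitter state $\xi$ and $t\ge0$,

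$$
|\langle[A(t),B]\rangle|\le Ce^{vt-r}.\tag{3}
$$

The constants $C$ and $v/J$ depend only on $n_*=1+(|\mu-\omega_c|+6J)/U$. This is a version of the bound of Yin and Lucas [5]. SM A gives a proof, following their method, that covers our state and couplings.

Our second tool applies to the superfluid with $L\to\infty$, which is a Luttinger liquid [6]. Its imaginary-time correlations at large scales are

$$
\int e^{-|\omega-\mu|\tau}dS_r^\pm(\omega)\simeq\frac{\mathcal A}{(r^2+c_s^2\tau^2)^{\nu}},\qquad \nu=\frac1{4K}.\tag{4}
$$

Here $c_s$ is the sound velocity and $\mathcal A$ is a constant. At noninteger filling, $K$ runs from $\infty$ at $U\to0$ to $1$ at $U\to\infty$. We take Eq. (4) from the literature and use it only for Sec. IV.

## III. Bose-Hubbard waveguide QED

Emitters of frequency $\omega_e$ couple to the sites $r_i$ through $g\sum_i(\sigma_i^\dagger a_{r_i}+{\rm H.c.})$. As in Ref. [4], we first work to second order in $g$ in the Born-Markov approximation. Up to a uniform Lamb shift,

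$$
\dot\rho=-i\sum_{i\ne j}\mathcal J_{ij}[\sigma_i^\dagger\sigma_j,\rho]
+\sum_{ij}\Big((\Gamma^+_{ij}+\Gamma'\delta_{ij})\mathcal D[\sigma_j,\sigma_i^\dagger]+\Gamma^-_{ij}\mathcal D[\sigma_j^\dagger,\sigma_i]\Big)\rho,\tag{5}
$$

where $\mathcal D[A,B]\rho=A\rho B-\{BA,\rho\}/2$ and $\Gamma'$ is the decay rate into unguided modes. With $r=|r_i-r_j|$, the emission and absorption rates are

$$
\Gamma_r^\pm=g^2\int\frac{2\eta\,dS_r^\pm(\omega)}{(\omega_e-\omega)^2+\eta^2}.\tag{6}
$$

The regulator $\eta>0$ is removed after $L\to\infty$.

Two paths contribute to the exchange. Either the excited emitter first adds a photon, or the other emitter first removes one. Their energy denominators have opposite signs, so

$$
\Sigma_r\equiv\mathcal J_r-\frac i2(\Gamma_r^+-\Gamma_r^-)
=g^2\!\int\frac{dS_r^+-dS_r^-}{\omega_e-\omega+i\eta}
=-ig^2\!\int_0^\infty\! e^{i\omega_et-\eta t}G_r(t)\,dt,\tag{7}
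$$

with $G_r(t)=\langle[a_r(t),a_0^\dagger]\rangle$. The exchange is determined by a commutator, and is therefore constrained by Eq. (3) however coherent the photons are.

## IV. Superfluid superradiance

The supports of $S^\pm$ give an exact selection rule. Emitters with $\omega_e>\mu$ can only emit into the waveguide, and those with $\omega_e<\mu$ can only absorb from it. At fixed $n<1$, $\mu$ moves from $\omega_c-2J$ at $U\to0$ to $\omega_c-2J\cos\pi n$ at $U\to\infty$. For $\omega_e$ between these values, increasing $U$ turns collective emission into collective absorption. Related Fermi-level effects occur in fermionic baths [7].

Now take $\omega_e>\mu$ and $N_e$ inverted emitters with spacing $d$. The guided emission rate is $R=\sum_{ij}\Gamma_{ij}^+\langle\sigma_i^\dagger\sigma_j\rangle$. Initially, $\partial_t\langle\sigma_i^\dagger\sigma_j\rangle$ equals $\Gamma^+_{ij}$ for $i\neq j$ and $-\Gamma_0^+-\Gamma'$ for $i=j$. Thus $\dot R(0)>0$ is the known burst condition [8]

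$$
\frac1{N_e}\sum_{ij}\Big(\frac{\Gamma_{ij}^+}{\Gamma_0^+}\Big)^2>2+\frac{\Gamma'}{\Gamma_0^+}.\tag{8}
$$

Reference [4] inserts $\Gamma_r\propto\cos kr$ here, so the left side grows linearly in $N_e$ for every $U$. Inverting Eq. (4) gives instead (SM B)

$$
\Gamma_r^+=\Gamma_0^+\,\gamma_\nu(kr),\qquad
\gamma_\nu(u)=\Gamma_E(\nu+\tfrac12)\Big(\frac2u\Big)^{\nu-\frac12}J_{\nu-\frac12}(u).\tag{9}
$$

Here $k=(\omega_e-\mu)/c_s$, $\Gamma_E$ is Euler's function, $J_\alpha$ is a Bessel function, and $\Gamma_0^+=2\pi g^2\mathcal A\,k^{2\nu-1}/[c_s\Gamma_E(2\nu)]$.

The function $\gamma_\nu$ is the angular average of a plane wave in $1+2\nu$ dimensions. The emitters therefore radiate as in a scalar vacuum of dimension $1+1/(2K)$. The cosine is recovered only for $K\to\infty$. At large argument,

$$
\gamma_\nu(u)=b_\nu u^{-\nu}\cos(u-\pi\nu/2)+O(u^{-1-\nu}),\qquad b_\nu=2^\nu\Gamma_E(\nu+\tfrac12)/\sqrt\pi .\tag{10}
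$$

For large $N_e$ and $kd\notin\pi\mathbb Z$, the burst condition becomes

$$
\frac{b_\nu^2\,(kd)^{-2\nu}}{(1-2\nu)(2-2\nu)}\,N_e^{1-2\nu}\gtrsim2+\frac{\Gamma'}{\Gamma_0^+}.\tag{11}
$$

The number of emitters needed to overcome strong parasitic decay thus grows as $(\Gamma'/\Gamma_0^+)^{2K/(2K-1)}$. This is quadratic for hard-core photons. The maximum of $R$ over all emitter states obeys

$$
R_\star\asymp\Gamma_0^+\,N_e^{\,2-1/(4K)},\tag{12}
$$

where $\asymp$ means equality up to bounded factors. This bounds the height of any burst, and a product state attains it. It extends the integer-dimension laws of Mok et al. [9] to an exponent set by $U$.

Equation (9) holds in the scaling limit $k\to0$ at fixed $kd$ and $N_e$. Equations (11) and (12) describe large arrays in that limit. At fixed $k$, band curvature [10] modifies them for sufficiently long arrays.

## V. Superfluid-mediated interactions

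### Exchange

In Eq. (8) of Ref. [4], the coherent Hamiltonian is $\sum_{ij}[\Delta_{ij}(\omega_e)\sigma_i^\dagger\sigma_j+\Delta_{ij}(-\omega_e)\sigma_i\sigma_j^\dagger]$. Different emitters commute, so the exchange is $\Delta_{ij}(\omega_e)+\Delta_{ij}(-\omega_e)$. The distance-independent term in Eq. (14) of that work is $4g^2n_0/\omega_e$, with $n_0$ the condensate density. It is odd in $\omega_e$ and cancels in this sum. As a check, at $U=0$ the commutator in Eq. (7) is a number, so a condensate cannot change the exchange at all.

No better treatment of the photons restores the effect. Let a bar denote the average over $\omega_e$ with any fixed smooth probability density of compact support, however narrow. We prove the following in SM C.

*For every $U>0$, every $\mu$ and every $p>0$, uniformly in $L$ and $\eta$,*

$$
\overline{\mathcal J_r}=O(r^{-p}),\qquad
\overline{\mathcal J_r^{\,2}}=\frac14\,\overline{(\Gamma_r^+-\Gamma_r^-)^2}+O(r^{-p}).\tag{13}
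$$

The first relation excludes any plateau that is a fixed function of frequency. The second ties oscillating long-range exchange to dissipation. Since $|\Gamma_r^\pm|\le\Gamma_0^\pm$, it implies

$$
\Big(\overline{\mathcal J_r^{\,2}}\Big)^{1/2}\le\frac12\Big(\overline{(\Gamma_0^++\Gamma_0^-)^2}\Big)^{1/2}+O(r^{-p}).\tag{14}
$$

No spectral gap is assumed. This matters because multiphonon processes extend beyond the Bogoliubov band.

If there is a gap, no average is needed. *If $S_0^\pm$ have no weight within $\Delta$ of $\omega_e$, then at $\eta=0$*

$$
|\mathcal J_r|\le g^2\Big[\frac Cve^{-r/2}+(2n+1)\Big(\frac1\Delta+\sqrt{\frac r{v\Delta}}\Big)e^{-\Delta r/4v}\Big].\tag{15}
$$

This covers emitters in the charge gap throughout each Mott lobe.

### Ising coupling

These bounds leave room for interactions that transfer no excitation. At large detuning, with $\chi=g^2/(\omega_e-\omega_c)$ fixed, the coupling becomes $\chi\sum_i\sigma_i^zn_{r_i}$ up to single-emitter shifts. To second order in $\chi$, each pair acquires a term $V_r\sigma_i^z\sigma_j^z$ with

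$$
V_r=-\frac{\chi^2}L\sum_{k\ne0}\Pi_ke^{ikr}.
$$

Here $\Pi_k$ is the static density susceptibility. The mode $k=0$ is absent because $N$ is conserved.

At weak repulsion, Bogoliubov theory gives $\Pi_k=n/[J(\cosh q-\cos k)]$, with $\cosh q=1+Un/J$. Adding and subtracting the $k=0$ value $1/U$ yields

$$
V_r=\frac{\chi^2}{UL}-\frac{\chi^2n}{J\sinh q}\,\frac{\cosh q(L/2-r)}{\sinh(qL/2)}.\tag{16}
$$

The second term is the known impurity interaction in a condensate [11]. The first is a fixed-number correction of Lebowitz-Percus type [12]. It is the distance-independent coupling present in the model of Ref. [4] in this limit. It is of fourth order in $g$ and scales as $1/L$.

Distance independence can be made exact at every $U$ by coupling to the photon current. Attach two far-detuned emitters to one bond, coupled respectively to the orthogonal modes $c_\pm=(a_x\pm ia_{x+1})/\sqrt2$. Let them share one excitation, whose location defines a qubit $\tau^z$. The dispersive coupling is then

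$$
\chi\tau^z(c_+^\dagger c_+-c_-^\dagger c_-)=\chi\tau^z(ia_x^\dagger a_{x+1}+{\rm H.c.}).
$$

Choose $\chi=-J\sin\phi$ and trim the bare hopping on that bond to $J\cos\phi$. The bond Hamiltonian becomes

$$
-J\big(e^{i\phi\tau^z}a_x^\dagger a_{x+1}+{\rm H.c.}\big).\tag{17}
$$

From here on we take Eq. (17) as the model. For any number of such qubits, a gauge transformation spreads the total flux $\Phi=\sum_i\phi_i\tau_i^z$ uniformly around the ring (SM D). The lowest energy branch is therefore

$$
H_{\rm eff}=E(\Phi)=E(0)+\frac D{2L}\Big(\sum_i\phi_i\tau_i^z\Big)^2+O(\Phi^4),\tag{18}
$$

where $E(\Phi)$ is the ground energy of the twisted $N$-photon ring. It is independent of the qubit positions to all orders. The coefficient $D=LE''(0)$ is the stiffness, whose survival at large $L$ defines the superfluid [13].

Coupling through a common flux is familiar in circuits [14], and was recently considered for a bosonic ring by Ali and Belyanin [15]. The difficulty here is dynamical. The superfluid is gapless, and the qubits must end up disentangled from it. We prove the following in SM D.

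*Take hard-core photons ($U=\infty$) with $0<n<1$. Let the pulses $\phi_i(t)$ be twice continuously differentiable, with $\sum_i|\phi_i|\le\pi/2$ and $\phi_i=\dot\phi_i=0$ at $t=0,T$. For every qubit state $\xi$, the full evolution $\mathcal U$ satisfies*

$$
\Big\|\,\mathcal U(\Psi\otimes\xi)-\Psi\otimes e^{-i\int_0^TE(\Phi)dt}\xi\,\Big\|
\le C_n\frac LJ\int_0^T\Big[\sum_i|\ddot\phi_i|+\Big(\sum_i|\dot\phi_i|\Big)^2\Big]dt.\tag{19}
$$

*The constant $C_n$ depends only on $n$, and $E(\Phi)=\omega_cN-2J\dfrac{\sin\pi n}{\sin(\pi/L)}\cos(\Phi/L)$.*

For any two qubits, choose $\phi_1=\phi_2=\phi=\phi_0\sin^2(\pi t/T)$. Their Ising coupling is $V=[E(2\phi)-E(0)]/2\asymp J\phi^2/L$. The condition $\int V\,dt=\pi/4$ produces the maximally entangling gate $e^{-i\pi\tau_1^z\tau_2^z/4}$ and fixes $\phi_0^2\asymp L/(JT)$. The error in Eq. (19) is then $O[(L/JT)^{3/2}]$. An error $\epsilon$ is thus reached in time

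$$
T=O\big(\epsilon^{-2/3}L/J\big),\tag{20}
$$

with the same pulse at every separation.

The linear scaling is optimal for separations $r\asymp L$. The ideal gate gives $|\langle[\tau_1^x(T),\tau_2^x]\rangle|=2$ in a product of $\tau^y$ eigenstates. With error $\epsilon\le1/4$, this is still at least $2-4\epsilon\ge1$. Equation (3) then forces $T\ge(r-\ln C)/v$, however strong the coupling.

Unlike state-transfer protocols [16], this gate sends no emitter excitation through the waveguide. The repulsion is what makes the estimate work: it raises the relevant level spacing from order $J/L^2$ to order $J/L$.

## VI. Conclusion

Repulsive photons do not remove the tradeoff between range and loss for excitation exchange. Equation (13) establishes this across the whole phase diagram. The superfluid can still serve as a distance-independent bus through Ising couplings set by its compressibility or stiffness. It also radiates like a vacuum of noninteger dimension, which makes the superradiant exponent tunable.

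Two questions remain open. We have proved the gate bound only for hard-core photons, although Eq. (18) holds for all $U$. We have also not shown that free decay from full inversion reaches the maximal rate (12).

## Supplemental Material

Below, $C$ and $c$ denote positive constants independent of $L$.

### A. Light cone

*Density bound.* Consider Eq. (1) on a ring or an open chain, with $\omega_c$ replaced by site energies $-\mu_x$. Suppose $\mu_x\le\bar\mu$, with $\bar\mu\geq0$. In a ground state over all photon numbers,

$$
0\le\langle a_x^\dagger[H,a_x]\rangle=J\sum_{y\sim x}\langle a_x^\dagger a_y\rangle+\mu_x\langle n_x\rangle-U\langle n_x(n_x-1)\rangle .
$$

Apply the Cauchy-Schwarz inequality at the site of largest density. It follows that $\langle n_x\rangle\le1+(\bar\mu+2J)/U$ at every site.

*Exponential moment.* Let $N_I$ count the photons in an interval $I$. We claim that in $\Psi$

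$$
\langle e^{2N_I}\rangle\le e^{4n_*|I|}.\tag{S1}
$$

For the whole ring this follows from the density bound. Otherwise write $H_\mu=H_I+H_{I^c}+h_\partial$, where $h_\partial$ contains the two boundary bonds. Let $E_0$ be the ground energy.

For $0\le s\le2$, the normalized state $\Psi_s\propto e^{sN_I/2}\Psi$ is an eigenvector of $e^{sN_I/2}H_\mu e^{-sN_I/2}$. The real part of its expectation value gives

$$
E_0=\langle H_I+H_{I^c}+\cosh(s/2)\,h_\partial\rangle_s .
$$

Each bond is bounded below by $-J(n_x+n_y)$, and $\cosh(s/2)<2$. Let $y,y'$ be the outer neighbors of $I$. By the density bound, subtracting $2J(n_y+n_{y'})$ from $H_{I^c}$ lowers its ground energy by at most $4Jn_*$. The ground energy of $H_{I^c}$ is at least $E_0$, as a trial state with $I$ empty shows.

With $z=\langle N_I\rangle_s/|I|$, convexity now gives

$$
\tfrac U2z(z-1)-(|\mu-\omega_c|+4J)z\le4Jn_* .
$$

This fails for $z\ge2n_*$. Hence $\partial_s\ln\langle e^{sN_I}\rangle=z|I|<2n_*|I|$, and integration gives Eq. (S1).

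*Operator spreading.* Set $m_x=n_x+\sigma_x^\dagger\sigma_x$ and $\varrho=\bigotimes_x\varrho_x$, where $\varrho_x=e^{-2m_x}/Z$ has unit trace and $Z<e$. Define

$$
Y(s)=\varrho^{1/4}\,\mathcal U(t,t-s)^\dagger A\,\mathcal U(t,t-s)\,\varrho^{1/4}.
$$

Since $\varrho$ commutes with the full Hamiltonian, $\partial_sY=i[H(t-s),Y]$. We regard $Y$ as a vector in Hilbert-Schmidt space. Its components decay exponentially in the total excitation number, which justifies the manipulations below.

On this space let $P_x$ project site $x$ onto $\varrho_x^{1/2}$, and define

$$
Q_x=1-P_x,\quad W_xY=m_xY+Ym_x+Y,\quad F_x=Q_xW_xQ_x,\quad f_x=\langle Y,F_xY\rangle\ge\|Q_xY\|^2.
$$

The commutator with an on-site term annihilates $\varrho_x^{1/2}$ and commutes with $W_x$. It therefore leaves $f_x$ unchanged.

The commutator $\mathcal L$ with a bond $xy$ is a sum of four terms $J\alpha_x\beta_y$. Each factor is a left or right multiplication by a ladder operator, up to a unitary phase. Each factor and its adjoint is bounded by the corresponding $W^{1/2}$, and $[W_x,\alpha_x]=\pm\alpha_x$. Moreover, $F_x-W_x$ has finite rank on site $x$, with exponentially decaying vectors, so its commutator with $\alpha_x$ is bounded. Therefore

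$$
|\langle Y,[\mathcal L,F_x]Y\rangle|\le CJ\,\|W_x^{1/2}Y\|\,\|W_y^{1/2}Y\|.
$$

Both $\mathcal L$ and $F_x$ are symmetric and vanish on the range of $P_xP_y$. We may thus replace $Y$ by $(1-P_xP_y)Y=(Q_x+P_xQ_y)Y$. The right side is then at most $CJ(f_x+f_y)$. Hence $|\partial_sf_x|\le bJ(f_{x-1}+f_x+f_{x+1})$ for a numerical constant $b$.

Place $A$ at site 0, so that initially $f_x=0$ for $x\neq0$. Gronwall's inequality for $\sum_xe^{2\lambda|x|}f_x$ gives, for any $\lambda>0$,

$$
\|Q_xY(t)\|\le Ce^{vt-\lambda|x|},\qquad v=\tfrac32bJe^{2\lambda}.\tag{S2}
$$

*Expectation values.* Let $I=\{|x|\le\ell\}$, $\mathcal P_\ell=\prod_{|x|>\ell}P_x$ and $\mathcal P_{-1}=0$. Write $(\mathcal P_\ell-\mathcal P_{\ell-1})Y(t)=y_\ell\otimes\varrho_{I^c}^{1/2}$. Then $A(t)=\sum_\ell A_\ell$, where $A_\ell=\varrho_I^{-1/4}y_\ell\,\varrho_I^{-1/4}$ is supported on $I$. The Hilbert-Schmidt norm bounds the operator norm, so Eq. (S2) gives $\|y_\ell\|\le Ce^{vt-\lambda\ell}$.

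Only terms with $\ell\ge r$ fail to commute with $B$. For $\psi=\Psi\otimes\xi$, Eq. (S1) bounds both $\|\varrho_I^{-1/4}\psi\|^2$ and $\|\varrho_I^{-1/4}B\psi\|^2$ by $e^{1+(4n_*+3/2)|I|}$. The same holds for $B^\dagger$. Thus

$$
|\langle[A(t),B]\rangle|\le C\sum_{\ell\ge r}e^{(8n_*+3)\ell}\,e^{vt-\lambda\ell}.
$$

Choosing $\lambda=8n_*+4$ proves Eq. (3). The proof also applies to hard-core photons, for which Eq. (S1) is trivial with $n_*=1$. ∎

### B. Collective decay rates

For $\nu>0$, the Laplace transform [17, Eq. 6.623.1]

$$
\frac1{(\tau^2+y^2)^{\nu}}=\frac{\sqrt\pi}{\Gamma_E(\nu)}\int_0^\infty e^{-\Omega\tau}\Big(\frac\Omega{2y}\Big)^{\nu-\frac12}J_{\nu-\frac12}(y\Omega)\,d\Omega
$$

inverts Eq. (4), with $y=r/c_s$ and $\Omega=\omega-\mu$. Multiplying the spectral density by $2\pi g^2$ gives Eq. (9).

To justify inverting an asymptotic relation, rescale $r$ and $\tau$ by a large factor and $\Omega$ by its inverse. The measures $S_0^+$ and $S_0^++S_r^+$ are positive, so the continuity theorem for Laplace transforms [18] applies to both. Equation (9) follows in the scaling limit, after averaging over an arbitrarily narrow relative window of detunings.

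For $0\le\alpha<1$,

$$
\sum_{i\ne j}|i-j|^{-\alpha}\simeq\frac{2N_e^{2-\alpha}}{(1-\alpha)(2-\alpha)}.
$$

With an extra factor $e^{2ikd|i-j|}$ and $kd\notin\pi\mathbb Z$, summation by parts reduces this to $O(N_e)$. Squaring Eq. (10) then gives Eq. (11).

For Eq. (12), every state obeys $R\le\sum_{ij}|\Gamma^+_{ij}|=O(\Gamma_0^+N_e^{2-\nu})$. The state $\bigotimes_j(|g\rangle+e^{ikr_j}|e\rangle)/\sqrt2$ has

$$
R\ge\frac14\sum_{ij}\Gamma_{ij}^+\cos k(r_i-r_j)\simeq\frac{\Gamma_0^+b_\nu\cos(\pi\nu/2)}{4(1-\nu)(2-\nu)(kd)^\nu}\,N_e^{2-\nu}.
$$

When $kd$ is a positive multiple of $\pi$, the coefficient doubles.

### C. Exchange

Let $w$ be the averaging density and $\hat w(t)=\int w(\omega)e^{i\omega t}d\omega$. In units with $J=1$, smoothness gives $|\hat w(t)|\le C_p(1+|t|)^{-2p-2}$. From Eq. (7),

$$
\overline{\Sigma_r}=-ig^2\!\int_0^\infty\!\hat w(t)e^{-\eta t}G_r(t)\,dt,\qquad
\overline{\Sigma_r^2}=-g^4\!\int_0^\infty\!\!\int_0^\infty\!\hat w(s+t)e^{-\eta(s+t)}G_r(s)G_r(t)\,ds\,dt .
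$$

Since $(1+s+t)^2\ge(1+s)(1+t)$, we get $|\overline{\Sigma_r}|\le C_pg^2\epsilon_r$ and $|\overline{\Sigma_r^2}|\le C_pg^4\epsilon_r^2$, where

$$
\epsilon_r=\int_0^\infty(1+t)^{-p-1}|G_r(t)|\,dt .
$$

Use Eq. (3) for $t<r/2v$, and $|G_r|\le2n+1$ for later times. This gives $\epsilon_r=O(r^{-p})$, uniformly in $L$ and $\eta$. Finally,

$$
{\rm Re}\,\Sigma_r=\mathcal J_r,\qquad {\rm Re}\,\Sigma_r^2=\mathcal J_r^2-\tfrac14(\Gamma_r^+-\Gamma_r^-)^2,
$$

which proves Eq. (13). Keeping counter-rotating terms, as in Ref. [4], replaces both $a$ and $a^\dagger$ in $G_r$ by $a+a^\dagger$. The same proof applies.

For Eq. (15), insert into Eq. (7) the Gaussian-filter identity (compare Ref. [19])

$$
\frac1u=\int_0^\infty{\rm erfc}(\kappa t)\sin(ut)\,dt+\frac{e^{-u^2/4\kappa^2}}u,\qquad u=\omega_e-\omega .
$$

Since ${\rm erfc}(x)\le e^{-x^2}$ and $|u|\ge\Delta$ on the support of $S_r^\pm$,

$$
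\frac{|\mathcal J_r|}{g^2}\le\int_0^\infty e^{-\kappa^2t^2}|G_r(t)|\,dt+\frac{2n+1}\Delta e^{-\Delta^2/4\kappa^2}.
$$

Splitting at $t=r/2v$ bounds the integral by $(C/v)e^{-r/2}+(2n+1)\kappa^{-1}e^{-\kappa^2r^2/4v^2}$. The choice $\kappa^2=v\Delta/r$ gives Eq. (15). ∎

### D. Gate

*Gauge transformation.* All $\tau_i^z$ are conserved, and their eigenspaces are orthogonal. It suffices to treat fixed values $s_i=\pm1$. Let $f^{(i)}$ be the zero-mean sawtooth defined by $f^{(i)}_{x+1}-f^{(i)}_x=\delta_{x,r_i}-1/L$. It satisfies $|f^{(i)}_x|\le1/2$.

The unitary $\exp(i\sum_{i,x}\phi_is_if_x^{(i)}n_x)$ gives every bond the phase $\Phi/L$. For static phases this proves Eq. (18) at any $U$. The expansion there is valid because $E$ is even and nondegenerate at $\Phi=0$.

For pulses, the transformation also adds the potential $F=-\sum_i\dot\phi_is_if^{(i)}$. With $\alpha=\sum_i|\dot\phi_i|$, this one-body operator obeys, in the momentum basis,

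$$
\|F\|\le\frac\alpha2,\qquad F_{pp}=0,\qquad|F_{pq}|\le\frac\alpha{2L\,|\sin\frac{p-q}2|}\quad(p\ne q).
$$

*Fermions.* The Jordan-Wigner transformation maps hard-core photons to free fermions. Their one-body Hamiltonian $h$ has energies $\varepsilon_k=\omega_c-2J\cos(k+\Phi/L)$, where $k\in\frac{2\pi}L(\mathbb Z+\frac{N+1}2)$ and $-\pi<k\le\pi$. The state $\Psi$ fills $|k|<k_F=\pi n$. Summing the filled energies gives the stated $E(\Phi)$.

Let $d_k=\big||k|-k_F\big|$. Its values are $\pi(2j-1)/L$ with $j\ge1$, each occurring at most twice on either side of the Fermi level. The shift $|\Phi|/L\le\pi/2L$ is at most $d_k/2$. For empty $p$ and filled $q$, it follows that

$$
\varepsilon_p-\varepsilon_q\ge cJ(d_p+d_q),\qquad\big|\sin\tfrac{p-q}2\big|\ge(d_p+d_q)/\pi,
$$

where $c$ depends only on $n$.

*Trace-norm estimate.* Write $F=F_{\rm d}+F_{\rm od}$, where $F_{\rm od}$ connects filled and empty states. Define the anti-Hermitian Schrieffer-Wolff generator by $X_{pq}=F_{pq}/(\varepsilon_p-\varepsilon_q)$ for such pairs, and zero otherwise. Then $[X,h]=-F_{\rm od}$.

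If $j$ and $l$ label $d_p$ and $d_q$, the bounds above give $|X_{pq}|\le C\alpha L/[J(j+l)^2]$. The trace norm is at most the sum of the Euclidean norms of the rows, so

$$
\|X\|_1\le\frac{C\alpha L}J\sum_{j\ge1}\Big[\sum_{l\ge1}(j+l)^{-4}\Big]^{1/2}\le\frac{C\alpha L}J .
$$

The series converges because its terms are $O(j^{-3/2})$. Furthermore, $|\partial_t(\varepsilon_p-\varepsilon_q)|\le4J\alpha/L\le C\alpha(\varepsilon_p-\varepsilon_q)$. The same estimate therefore gives

$$
\|\dot X\|_1\le\frac{CL}J\Big(\sum_i|\ddot\phi_i|+\alpha^2\Big).
$$

*Dynamics.* In the frame rotated by $e^X$, the one-body Hamiltonian is $h+F_{\rm d}+\mathcal R$, with

$$
\mathcal R=(e^XFe^{-X}-F)-\int_0^1(e^{sX}F_{\rm od}e^{-sX}-F_{\rm od})\,ds+i\int_0^1e^{sX}\dot Xe^{-sX}ds .
$$

Consequently $\|\mathcal R\|_1\le3\|X\|_1\|F\|+\|\dot X\|_1$.

Under $h+F_{\rm d}$, the Fermi sea only acquires a phase. Its energy is $E(\Phi)$, because $F_{pp}=0$. For fermions, the operator norm of a second-quantized one-body operator is at most its trace norm. Duhamel's formula thus bounds the many-body error by $\int_0^T\|\mathcal R\|_1dt$. Both frame changes equal the identity at $t=0$ and $t=T$, which proves Eq. (19). ∎
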